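\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf\normalsize A GENERAL DEFINABLE CONVERSE\\ FOR THE CONTINUUM HYPOTHESIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\sect}[2]{\section*{\centering\normalsize\sc \S #1. #2}}
\newcommand{\result}[2]{\par\medskip\noindent{\sc #1}\ {\it #2}\par\medskip}
\newcommand{\aside}[1]{\par\medskip\noindent{\it #1}\ }

\begin{document}
\maketitle

\begin{abstract}
We prove that a $\Sigma^1_4$ sentence implies the continuum hypothesis if and only if it implies that all reals are constructible from a single real. Hence any statement that implies the continuum hypothesis, such as Davies' theorem on rectangular functions, can have a $\bSigma^1_2$ witness only if all reals are constructible from a real. The real cannot be omitted, and $\Sigma^1_4$ cannot be replaced by $\Pi^1_4$.
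\end{abstract}

\sect{1}{Introduction}

A theorem of Davies \cite{davies} says that the continuum hypothesis, CH, holds exactly when each $f:\R\times\R\to\R$ can be written as
$$
f(x,y)=\sum_{n=0}^\infty g_n(x)h_n(y)
$$
with finitely many non-zero terms at every point. T\"ornquist and Weiss \cite{tw1} found its definable counterpart: all $\Sigma^1_2$ functions can be represented in this way by $\Sigma^1_2$ functions exactly when $\R\subseteq L$. In \cite{tw2} they did the same for equivalents of CH due to Sierpi\'nski, Komj\'ath, Morayne and others. Further cases were treated by Steila \cite{steila} and by Andretta and Notaro \cite{an}.

In this work the \emph{definable converse}, which derives constructibility from a $\Sigma^1_2$ witness, is proved separately for each statement by reworking the classical argument. The question of how far the phenomenon extends is raised in \cite{tw2}. It is answered there informally, by describing a pattern that the known derivations of CH share. We show that the form of the derivation plays no role. It is enough that there is one.

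\result{Theorem 1.}{Let $\psi$ be a $\Sigma^1_4$ sentence. Then {\rm ZFC} proves that $\psi$ implies {\rm CH} if and only if {\rm ZFC} proves that $\psi$ implies $\R\subseteq L[b]$ for some real $b$.}

The sentence $(\exists b)\,\R\subseteq L[b]$ is itself $\Sigma^1_4$, so it is the weakest $\Sigma^1_4$ sentence that implies CH. To see how the theorem applies, call a statement \emph{explicit} if it has the form
$$
(\exists F:\R\to\R)(\forall x\in\R^\omega)(\exists y\in\R^\omega)\ Q(x,y,F\circ x,F\circ y),
$$
where $Q$ is $\Sigma^1_2$, and call such an $F$ a \emph{witness}. The existence of a Davies representation of $e^{xy}$ is explicit. Any $\Sigma^2_1$ sentence can be made explicit by including Skolem functions in $F$; for instance, if a set is asserted to be countable then $F$ must enumerate it. The existence of a boldface $\bSigma^1_2$ witness is a $\Sigma^1_4$ sentence. Theorem 1 therefore gives a definable converse for \emph{every} explicit statement that implies CH.

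We also obtain a lightface conclusion: if such a statement has a $\Sigma^1_2$ witness, then the constructibility degrees have countable height. This cannot be improved to $\R\subseteq L$. We give a simple variant of Sierpi\'nski's decomposition of the plane that is equivalent to CH and has a $\Sigma^1_2$ witness after a Sacks real is added to $L$.

The proof rests on a $\Sigma^1_3$ absoluteness theorem for iterated forcing. Absoluteness for a \emph{single} step was characterized by Bagaria \cite{bagaria} for Cohen and random forcing, and by Ikegami \cite{ikegami} for a class that includes Sacks and Miller forcing. We need iterations of length $\omega_2$, whose limit stages add new reals. Our treatment of these stages is an effective, pointwise form of Zapletal's analysis of transfinite Fubini products \cite{zap2}; for Sacks forcing see also Kanovei \cite{kanovei} and Ciesielski and Pawlikowski \cite{cp}. The use of the Sacks model as a test case goes back to Zapletal \cite{zap1}, who showed from large cardinals that it is optimal for keeping tame cardinal invariants below the continuum. Schilhan \cite{schilhan} has studied $\Sigma^1_3$ sets inside that model.

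\bigskip

{\it Organization}: Section 2 contains the absoluteness theorem (Theorem 2). In \S 3 we deduce Theorem 1, its lightface form, and its analogues for other cardinal invariants (Theorem 3). We then give the counterexample (Theorem 4) and show that Theorem 1 fails for $\Pi^1_4$ sentences.

\sect{2}{Absoluteness for iterations}

We use \cite{kechris} and \cite{moschovakis} for descriptive set theory and \cite{bj} for forcing. Points of recursively presented Polish spaces are all called reals. Borel and analytic sets are identified with their codes and are reinterpreted in each model. Shoenfield's absoluteness theorem will often be used without mention.

Throughout, $I$ is one of the four $\sigma$-ideals in the table below. It lives on the space $X=\omega^\omega$ in the second row and on $X=2^\omega$ in the others. Sets in $I$ are \emph{small} and the rest are \emph{positive}. We write $\cov(I)$ for the least number of small sets that cover $X$, and $P_I$ for the positive Borel sets ordered by inclusion modulo $I$. A point is \emph{free over} $b$ if it lies in no small Borel set coded in $L[b]$.

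\begin{center}\small
\begin{tabular}{l|l|l|l}
$I$ & $P_I$ & $\cov(I)$ & $x$ is free over $b$\\ \hline
countable sets & Sacks & $2^{\aleph_0}$ & $x\notin L[b]$\\
$\sigma$-bounded sets & Miller & $\mathfrak d$ & $x$ is unbounded over $L[b]$\\
meagre sets & Cohen & $\cov(\mathcal M)$ & $x$ is Cohen over $L[b]$\\
null sets & random & $\cov(\mathcal N)$ & $x$ is random over $L[b]$
\end{tabular}
\end{center}

We need the following standard facts; see \cite{kechris}, \cite{kechris77} and \cite{zap2}.

\begin{enumerate}
\item[(A)] A small analytic set has a small Borel superset, and a positive analytic set has a positive Borel subset.
\item[(B)] There is a $\Sigma^1_1$ formula which, provably in ZFC, defines the set of codes of positive analytic sets.
\item[(C)] If $N$ is a countable transitive model of a large enough fragment of ZFC and $B\in P_I^N$, then the points of $B$ that are $P_I$-generic over $N$ form a positive Borel set.
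\item[(D)] For each positive Borel set $B$ there is a Borel map $f:X\to B$ under which preimages of small sets are small.
\end{enumerate}

Let $\mathrm T(I)$ be the statement that \emph{for every real $b$ some point is free over $b$}. If $f$ is as in (D) and $x$ is free over $(b,f)$, then $f(x)$ is free over $b$. So $\mathrm T(I)$ implies that every positive Borel set has a point free over any given real.

A sequence $\bar x=\langle x_\xi:\xi<\gamma\rangle$ of countable length is \emph{free over} $b$ if no $x_\xi$ lies in a small Borel set coded in $L[b,\bar x\rest\xi]$. This notion is absolute between inner models.

\result{Theorem 2.}{Assume $\mathrm T(I)$. Let $W$ be an inner model, possibly $V$ itself, and let $\PP\in W$ be a countable support iteration of $P_I$ of any length. Then every true $\Pi^1_3$ statement with a real parameter in $W$ is forced by $\PP$ over $W$.}

For the rest of this section fix $W$ and $\PP$, but do not assume $\mathrm T(I)$. Let $\delta$ be the length of $\PP$, let $\PP_\alpha$ be its initial segments, and let $s_\alpha$ be the generic point added at stage $\alpha$. Since $P_I$ is separative, a condition $r$ belongs to the generic filter if and only if $s_\alpha\in r(\alpha)$ for all $\alpha$ in its support. For $C\subseteq\delta$ of order type $\gamma$ we regard $s\rest C$ as an element of $X^\gamma$.

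The first lemma is the main step. It says that one free sequence in an analytic set is enough to force the generic sequence into that set.

\result{2.1. Lemma.}{Let $\gamma$ be countable in $W$, and let $A\subseteq\omega^\omega\times X^\gamma$ be an analytic set coded in $W$. Then there are a real $c\in W$ and an analytic set $A^*\subseteq\omega^\omega$ coded in $W$ with the following properties.
\begin{enumerate}
\item[\rm (1)] In $V$: if $(y,\bar x)\in A$ and $\bar x$ is free over $(c,y)$, then $y\in A^*$.
\item[\rm (2)] In $W$: if $\alpha\le\delta$, if $C\subseteq[\alpha,\delta)$ has order type $\gamma$, and if $\dot y$ is a $\PP_\alpha$-name for a real, then some $q\in\PP$ with support contained in $C$ forces
$$
\dot y\in A^*\ \Longrightarrow\ (\dot y,\dot s\rest C)\in A.
$$
\end{enumerate}}

\begin{proof}
We define $c$ and $A^*$ by recursion on $\gamma$, making all choices in $W$, and verify (1) and (2) by induction. For $\gamma=0$ take $A^*=\{y:(y,\emptyset)\in A\}$.

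For $\gamma=1$ let $c$ be a code for $A$, and let $A^*=\{y:A_y\notin I\}$, as defined by the formula in (B). If $y\notin A^*$ then $A_y$ has a small Borel superset.  The existence of such a superset is $\Sigma^1_2(c,y)$, so there is one coded in $L[c,y]$. This proves (1). For (2) let $C=\{\beta\}$. By (A) we may let $q(\beta)$ name a positive Borel subset of $A_{\dot y}$ if $\dot y\in A^*$, and $X$ otherwise.

Now let $\gamma\ge2$, and write $\gamma=\gamma_0+\gamma_1+\cdots$ with all $\gamma_n<\gamma$. Some terms may be $0$. Put $Y_n=X^{\gamma_n}$, so that $X^\gamma=\prod_nY_n$. Choose a closed set
$$
D\subseteq\omega^\omega\times\prod_nY_n\times\omega^\omega
$$
whose projection along the last coordinate is $A$. A \emph{position of length $n$} is a tuple
$$
t=(y,u_0,k_0,\ldots,u_{n-1},k_{n-1}),\qquad y\in\omega^\omega,\ u_i\in Y_i,\ k_i\in\omega.
$$
We code positions by reals, using fixed enumerations of the $\gamma_i$. Call $t$ \emph{legal} if it can be continued to a point $(y,\bar u,\bar k)$ of $D$. This is an analytic condition. Since $D$ is closed, any point all of whose initial positions are legal belongs to $D$.

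We let $e$ range over binary relations $<_e$ on $\omega$, and $i,j$ over $\omega$. By Kleene's recursion theorem \cite[35.26]{kechris} there is an analytic relation $U(\varepsilon,e,j,t)$, with $\varepsilon$ a real variable, such that for every analytic relation $R(\varepsilon,e,j,t)$ some $\varepsilon$ satisfies $R_\varepsilon=U_\varepsilon$. For each $n$ let
$$
A_n=\{((\varepsilon,e,i,t),u): t\text{ has length }n,\ u\in Y_n,\ (\exists k)\,U(\varepsilon,e,i,t^\frown(u,k))\}.
$$
Let $c_n$ and $A_n^*$ be given by the recursion for $\gamma_n$ and $A_n$. These objects do not depend on any particular $\varepsilon$. Hence we can now choose $\varepsilon$ so that $Z=U_\varepsilon$ satisfies, for all $n$ and all $t$ of length $n$,
\begin{equation}\tag{$*$}
Z(e,j,t)\iff t\text{ is legal}\ \wedge\ (\forall i<_ej)\ (\varepsilon,e,i,t)\in A_n^*.
\end{equation}
As an equality between analytic sets, $(*)$ remains true in $V$ and in all generic extensions of $W$. Identifying $y$ with a position of length $0$, define the analytic set $A^*$ by
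$$
y\in A^*\iff(\exists e)(\exists\langle j_n:n\in\omega\rangle)\ \big[Z(e,j_0,y)\wedge(\forall n)\ j_{n+1}<_ej_n\big].
$$
Let $c$ code $\varepsilon$, $U$, the sequence of the $c_n$, and the enumerations of the $\gamma_n$.

\smallskip

To prove (1), suppose that $(y,\bar u)\in A$ and that $\bar u$, viewed as an element of $X^\gamma$, is free over $(c,y)$. Choose $\bar k$ with $(y,\bar u,\bar k)\in D$, and let $t_n$ be the initial position of length $n$ of this point.

\aside{Claim.} If $e$ is a well-ordering of $\omega$ recursive in $(c,y)$, then $Z(e,j,t_n)$ holds for all $j$ and $n$.

\medskip

We argue by induction on $j$ along $<_e$. The position $t_n$ is legal. Let $i<_ej$. Then $Z(e,i,t_{n+1})$ holds, so $((\varepsilon,e,i,t_n),u_n)\in A_n$. Both $c_n$ and $(\varepsilon,e,i,t_n)$ lie in $L[c,y,u_0,\ldots,u_{n-1}]$, so the block $u_n$ is free over them. By (1) for $\gamma_n$ we get $(\varepsilon,e,i,t_n)\in A_n^*$. Now $(*)$ gives $Z(e,j,t_n)$, proving the claim.

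The set of linear orderings $e$ of $\omega$ such that $(\forall j)\,Z(e,j,y)$ is $\Sigma^1_1(c,y)$. By the claim it contains every well-ordering recursive in $(c,y)$. By the $\Sigma^1_1$ boundedness theorem it must also contain an ill-founded ordering. Any descending sequence in this ordering shows that $y\in A^*$.

\smallskip

To prove (2), split $C$ into consecutive blocks $C_n$ of order type $\gamma_n$. Let $\alpha_n$ be the least ordinal $\ge\alpha$ that lies above all of $C_0\cup\dots\cup C_{n-1}$. Choose $\PP_\alpha$-names $\dot e$ and $\dot\jmath_n$ which witness $\dot y\in A^*$ whenever this holds. Define $\PP_{\alpha_n}$-names for positions by
$$
t_0=y,\qquad t_{n+1}=t_n{}^\frown(s\rest C_n,k_n),
$$
where $k_n$ is the least number making $Z(e,j_{n+1},t_{n+1})$ true, or $0$ if there is none. Apply (2) for $\gamma_n$ and $A_n$ to $\alpha_n$, $C_n$ and the name for $(\varepsilon,e,j_{n+1},t_n)$. This gives a condition $q_n$ with support contained in $C_n$. The supports are disjoint, so the union $q$ of the $q_n$ is a condition below all of them.

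Work in an extension by a generic filter containing $q$, and suppose $y\in A^*$. We show by induction that $Z(e,j_n,t_n)$ holds for all $n$. It holds for $n=0$ by the choice of $e$ and $j_0$. If it holds for $n$, then $(*)$ and $j_{n+1}<_ej_n$ give $(\varepsilon,e,j_{n+1},t_n)\in A_n^*$. By the choice of $q_n$,
$$
((\varepsilon,e,j_{n+1},t_n),s\rest C_n)\in A_n.
$$
So a suitable $k_n$ exists, and $Z(e,j_{n+1},t_{n+1})$ holds. In particular every $t_n$ is legal. Therefore $(y,s\rest C,\bar k)\in D$, and so $(y,s\rest C)\in A$.
\end{proof}

To apply Lemma 2.1 we must produce, in $V$, free sequences that evaluate a given name. Let $M\in W$ be an elementary submodel of a sufficiently large rank initial segment of $W$, countable in $W$ and with $\PP\in M$. Let $\pi:M\to N$ be the transitive collapse, and put
$$
C=M\cap\delta,\qquad \gamma=\pi(\delta),\qquad \bar\PP=\pi(\PP).
$$
For $\beta\le\gamma$, call $\bar x\in X^\beta$ \emph{$N$-generic} if it is the sequence of generic points of an $N$-generic filter on $\bar\PP_\beta$. This filter is determined by $\bar x$, and we denote it by $g(\bar x)$.

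A \emph{rule over $b$} is a function $\sigma$, defined from the real $b$ in a way that is absolute between inner models, which assigns to each $u\in X^{<\gamma}$ a positive Borel set $\sigma(u)$ coded in $L[b,u]$. A sequence $\bar x\in X^\gamma$ \emph{follows} $\sigma$ if $x_\xi\in\sigma(\bar x\rest\xi)$ for all $\xi<\gamma$. Under $\mathrm T(I)$, every rule over $b$ is followed by some sequence that is free over $b$: choose its points one at a time.

\result{2.2. Lemma.}{Let $b$ code an enumeration of $N$, and let $r\in\bar\PP$. There is a rule $\sigma$ over $b$ such that every $\bar x$ following $\sigma$ is $N$-generic and has $r\in g(\bar x)$.}

\begin{proof}
We imitate the proof that properness is preserved in iterations. By recursion on $\beta\le\gamma$ we define rules $\sigma_{\alpha,\beta,r}$, for $\alpha\le\beta$ and $r\in\bar\PP_\beta$, with the following property. If $\bar x\rest\alpha$ is $N$-generic, $r\rest\alpha\in g(\bar x\rest\alpha)$, and $\bar x$ follows $\sigma_{\alpha,\beta,r}$ on $[\alpha,\beta)$, then $\bar x\rest\beta$ is $N$-generic and $r\in g(\bar x\rest\beta)$. All choices are made using the enumeration of $N$, and a rule takes the value $X$ wherever we do not specify it. We may assume $\alpha<\beta$.

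If $\beta=\eta+1$, use $\sigma_{\alpha,\eta,r\rest\eta}$ below $\eta$. At $\eta$, with $g=g(\bar x\rest\eta)$, take the set of points of $r(\eta)^g$ that are $P_I$-generic over $N[g]$. It is positive by (C).

If $\beta$ is a limit, fix $\alpha=\beta_0<\beta_1<\cdots$ cofinal in $\beta$. List the dense subsets of $\bar\PP_\beta$ in $N$ as $D_0,D_1,\ldots$, and put $r_0=r$. Suppose that $\bar x\rest\beta_n$ is $N$-generic and that $r_n\rest\beta_n\in g_n=g(\bar x\rest\beta_n)$. The set
$$
\{r'\rest\beta_n: r'\in D_n,\ r'\le r_n\}
$$
belongs to $N$ and is dense below $r_n\rest\beta_n$. So we may let $r_{n+1}$ be the first element of $D_n$ below $r_n$ with $r_{n+1}\rest\beta_n\in g_n$. On $[\beta_n,\beta_{n+1})$ use $\sigma_{\beta_n,\beta_{n+1},r_{n+1}\rest\beta_{n+1}}$, which keeps the construction going. The $r_n$ generate an $N$-generic filter $h$ on $\bar\PP_\beta$ containing $r$. For $m\ge n$ we have $r_m\rest\beta_n\in g_n$, so the restriction of $h$ to $\bar\PP_{\beta_n}$ is contained in $g_n$. Both are generic, so they are equal. Thus $h=g(\bar x\rest\beta)$.

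Finally, take $\sigma=\sigma_{0,\gamma,r}$.
\end{proof}

\result{2.3. Lemma.}{Let $G$ be $\PP$-generic over $W$. Suppose that $s\rest C$ is $N$-generic, and let $g=g(s\rest C)$. Then $\pi^{-1}[g]\subseteq G$, and $\dot x^G=\pi(\dot x)^g$ for every name $\dot x\in M$ for a real.}

\begin{proof}
We prove both assertions for $\PP_\beta$ by induction on $\beta\in C\cup\{\delta\}$. The second follows from the first, because $g$ contains conditions deciding each digit of $\pi(\dot x)$. For the first, let $r\in M\cap\PP_\beta$ with $\pi(r)\in g$, and let $\xi$ be in the support of $r$. Then $\xi\in C$. By the inductive hypothesis, $r(\xi)^G$ and $\pi(r(\xi))^g$ are the same Borel code. Since $\pi(r)\in g$, the set it codes contains the $\pi(\xi)$-th generic point of $g$, which is $s_\xi$. Hence $r\in G$.
\end{proof}

\result{2.4. Lemma.}{Let $\chi(a)$ be a true $\Pi^1_3$ statement with $a\in W$, and suppose that some $p\in\PP$ forces $\neg\chi(a)$ over $W$. Then there are an ordinal $\gamma$ countable in $W$, a real $b\in W$, and a rule $\sigma$ over $b$, such that no $\bar x\in X^\gamma$ following $\sigma$ is free over $b$.}

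\begin{proof}
Write $\chi(a)$ as $(\forall x)\varphi(x)$, where
$$
\varphi(x)\iff(\exists z)\ {\prec_{x,z}}\text{ is a well-ordering}
$$
and $\prec_{x,z}$ is a linear ordering of $\omega$ uniformly recursive in $(a,x,z)$. Choose a name $\dot x$ for a real such that $p$ forces $\neg\varphi(\dot x)$. Take $M$ as above with $p,\dot x\in M$. Let $A$ be the set of pairs $(y,\bar x)$ such that $\bar x\in X^\gamma$ is $N$-generic, $\pi(p)\in g(\bar x)$, and the real $x=\pi(\dot x)^{g(\bar x)}$ satisfies
$$
(\exists z)\ {\prec_{x,z}}\text{ embeds into the ordering coded by }y.
$$
This is an analytic set coded in $W$. Let $c$ and $A^*$ be given by Lemma 2.1. Let $b\in W$ code $a$, $c$ and an enumeration of $N$, and let $\sigma$ be given by Lemma 2.2 for $\pi(p)$. Suppose that some sequence following $\sigma$ is free over $b$.

We first find such a sequence in an inner model $W'\ni b$ with $\omega_1^{W'}=\omega_1^{L[b]}$. If $\omega_1^{L[b]}=\omega_1$, take $W'=V$. Otherwise consider, in $L[b]$, the forcing that adds $\aleph_1$ random reals if $I$ is the null ideal, and $\aleph_1$ Cohen reals in the other cases. In $L[b]$ it has only $\aleph_1$ maximal antichains, so it has a generic filter $H\in V$. The model $W'=L[b][H]$ has the required $\omega_1$ and satisfies $\mathrm T(I)$. It therefore contains a sequence that follows $\sigma$ and is free over $b$.

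Fix such an $\bar x\in W'$, and let $x=\pi(\dot x)^{g(\bar x)}$. Since $\chi(a)$ is true, $\varphi(x)$ holds in $V$, and hence in $W'$. So some $\prec_{x,z}$ is a well-ordering of type less than $\omega_1^{L[b]}$. Consequently $(y,\bar x)\in A$ for some $y\in L[b]$ that codes a well-ordering. As $c,y\in L[b]$, the sequence $\bar x$ is free over $(c,y)$. By Lemma 2.1(1), $y\in A^*$.

Now $y\in W$, and the statement $y\in A^*$ is absolute. By Lemma 2.1(2), some $q\in\PP$ forces $(y,\dot s\rest C)\in A$ over $W$. By Lemma 2.3 and the definition of $A$, the condition $q$ forces that $p$ is in the generic filter and that $\varphi(\dot x)$ holds. This contradicts the choice of $\dot x$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Under $\mathrm T(I)$ every rule over $b$ is followed by a sequence free over $b$. So by Lemma 2.4 no condition forces the negation of a true $\Pi^1_3$ statement.
\end{proof}

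\aside{Remark.} The hypothesis $\mathrm T(I)$ is necessary. If no point is free over $b$, then this is a true $\Pi^1_3$ statement about $b$, and the first generic point over $V$ makes it false.

\medskip

There are at most $\aleph_1$ Borel sets coded in $L[b]$, so $\cov(I)>\aleph_1$ implies $\mathrm T(I)$. Taking $W=L$ gives the following.

\result{2.5. Corollary.}{If {\rm CH} fails, then every true $\Pi^1_3$ sentence holds in the iterated Sacks model over $L$. If $\mathfrak d>\aleph_1$, then every true $\Pi^1_3$ sentence holds in the iterated Miller model over $L$.}

\sect{3}{The general converse}

A \emph{chain of length $\gamma$ over $a$} is a sequence of reals $\langle z_\xi:\xi<\gamma\rangle$ such that $z_\xi\notin L[a,\bar z\rest\xi]$ for all $\xi<\gamma$. If $a$ is not mentioned it is understood to be recursive.

\result{Theorem 3.}{Let $I$ be one of the four ideals of \S 2, and let $\chi(a)$ be a $\Pi^1_3$ formula. The following are equivalent.
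\begin{enumerate}
\item[\rm (1)] {\rm ZFC} proves that $\chi(a)$ implies $\cov(I)=\aleph_1$.
\item[\rm (2)] {\rm ZFC} proves that $\chi(a)$ implies that, for some real $b$, the small Borel sets coded in $L[b]$ cover $X$.
\end{enumerate}
For the ideal of countable sets they are also equivalent to:
\begin{enumerate}
\item[\rm (3)] {\rm ZFC} proves that $\chi(a)$ implies that, for some $\gamma<\omega_1^{L[a]}$, there is no chain of length $\gamma$ over $a$.
\end{enumerate}}

A $\Sigma^1_4$ sentence has the form $(\exists a)\chi(a)$, so Theorem 1 is the equivalence of (1) and (2) for countable sets. For $\sigma$-bounded sets we learn that a $\Sigma^1_4$ sentence can imply $\mathfrak d=\aleph_1$ only by making the reals of some $L[b]$ dominating. The meagre and null cases are included for completeness. They also follow from the one-step results of \cite{bagaria}, since Cohen or random reals can be added side by side.

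\begin{proof}[Proof of Theorem 3]
Clause (2) implies (1) because $L[b]$ has at most $\aleph_1$ reals. Clause (3) implies (2) for countable sets, because if no real constructs all reals then there are chains of every countable length over $a$.

Assume (1), and argue in ZFC from $\chi(a)$. Let $W=L[a]$, and let $\PP\in W$ be the countable support iteration of $P_I$ of length $\omega_2^W$. Since $W$ satisfies CH, this iteration preserves $\omega_1^W$ and $\omega_2^W$. Any $\aleph_1$ Borel codes in the extension appear at an intermediate stage, and the next generic point avoids the small sets among them. So $\PP$ forces $\cov(I)=\aleph_2$, and by (1) it forces $\neg\chi(a)$. Theorem 2 now shows that $\mathrm T(I)$ fails, which gives (2).

For (3), let $I$ be the ideal of countable sets, and take $\gamma$, $b\in L[a]$ and $\sigma$ from Lemma 2.4. Suppose that $\bar z$ is a chain of length $\gamma$ over $a$; we may assume that its terms lie in $2^\omega$. Define $\bar x$ by recursion. Let $f_\xi$ be the least continuous injection $2^\omega\to\sigma(\bar x\rest\xi)$ coded in $L[b,\bar x\rest\xi]$, and put $x_\xi=f_\xi(z_\xi)$. The recursion is absolute, so
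$$
L[b,\bar x\rest\xi]\subseteq L[a,\bar z\rest\xi]
$$
for each $\xi$. If $x_\xi$ belonged to the smaller model then so would $z_\xi=f_\xi^{-1}(x_\xi)$, which is impossible. Thus $\bar x$ follows $\sigma$ and is free over $b$, contrary to Lemma 2.4.
\end{proof}

\result{3.1. Corollary.}{Let $S$ be an explicit statement which, provably in {\rm ZFC}, implies {\rm CH}. If $S$ has a $\Sigma^1_2(a)$ witness, then for some $\gamma<\omega_1^{L[a]}$ there is no chain of length $\gamma$ over $a$. In particular $\R\subseteq L[b]$ for some real $b$.}

\begin{proof}
Let $H_a\subseteq\R^2$ be the sections of a universal $\Sigma^1_2$ set. After attaching an index to $a$, we may assume that $H_a$ is the graph of the witness. Let $\chi(a)$ say that $H_a$ is single-valued and that
$$
(\forall x\in\R^\omega)(\exists y,u,v\in\R^\omega)\ \big[Q(x,y,u,v)\wedge(\forall n)\big(H_a(x_n,u_n)\wedge H_a(y_n,v_n)\big)\big].
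$$
This formula is $\Pi^1_3$, and it says exactly that $H_a$ is the graph of a witness to $S$. Hence it implies CH, and Theorem 3 applies.
\end{proof}

For example, Erd\H os \cite{erdos} showed that CH is equivalent to the existence of an uncountable family of entire functions taking only countably many values at each point. Let the witness consist of the characteristic function of the family and enumerations of the sets of values. Uncountability says that every sequence omits some member of the family, so the statement is explicit. Corollary 3.1 gives its definable converse with no use of complex analysis.

\aside{Remark.} The proof uses only that $S$ fails in the iterated Sacks model over $L[a]$. So the corollary also covers explicit statements that are strictly weaker than CH but false in that model.

\medskip

In the same way, provable inequalities between cardinal invariants turn into implications between transcendence properties over $L$. No definable Tukey reduction is required.

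\result{3.2. Corollary.}{Let $Q(x,y)$ be $\Sigma^1_2$. Suppose {\rm ZFC} proves that every set $Y$ of reals with $(\forall x)(\exists y\in Y)\,Q(x,y)$ has size at least $\cov(I)$. Then $\mathrm T(I)$ implies that for every real $a$ there is an $x$ such that $Q(x,y)$ fails for all $y\in L[a]$.}

\begin{proof}
Apply Theorem 3 to the formula $(\forall x)(\exists y\in L[a])\,Q(x,y)$.
\end{proof}

Our argument depends on fact (B), which fails for the ideal of Laver forcing. We have not been able to answer the following.

\aside{Question 1.} If a $\Sigma^1_4$ sentence implies $\mathfrak b=\aleph_1$, must it imply that for some $b$ there is no dominating real over $L[b]$?

\aside{Question 2.} Is there a weakest $\Sigma^1_4$ sentence implying $2^{\aleph_0}\le\aleph_2$?

\bigskip

For Davies' theorem, \cite{tw1} shows that one can take $\gamma=1$ in Corollary 3.1. We now show that no finite $\gamma$ works in general. Write a point of $(\R^2)^n$ as $p=(p_0,\ldots,p_{n-1})$, with $p_i=(x_i,y_i)$. Say that $E\subseteq(\R^2)^n$ has \emph{type} $(i,0)$ if any two points of $E$ that agree on $p\rest i$ and $x_i$ also agree on $y_i$. Type $(i,1)$ is defined by exchanging $x_i$ and $y_i$. For $n\ge1$ let $S_n$ be the following explicit statement:
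\begin{quote}
There is a function $F:(\R^2)^n\to n\times2\times\omega$ such that each fibre $F^{-1}(i,j,m)$ has type $(i,j)$.
\end{quote}
Thus $S_1$ says that the plane is covered by countably many graphs $y=f(x)$ and $x=f(y)$. By Sierpi\'nski's theorem \cite{sierpinski} this is equivalent to CH. The case $n=1$ of the next theorem is essentially contained in \cite{tw2}, and we reuse the argument given there.

\result{Theorem 4.}{Each $S_n$ is equivalent to {\rm CH}, and $S_n$ has a $\Sigma^1_2$ witness if and only if there is no chain of length $n$. In particular, if $s$ is a Sacks real over $L$, then $S_2$ has a $\Sigma^1_2$ witness in $L[s]$.}

\begin{proof}
Clearly $S_1$ implies $S_n$. Conversely, let $F$ witness $S_n$. For $i<n$ and $w\in(\R^2)^i$ put
$$
E_w=\{p_i: p\rest i=w\text{ and }F(p)=(i,j,m)\text{ for some }j,m\}.
$$
Splitting according to $(j,m)$ writes $E_w$ as the union of the graphs $y=f_m(x)$ and $x=g_m(y)$ of countably many partial functions. Every $p$ has $p_i\in E_{p\rest i}$ for some $i$. So some $E_w$ is the whole plane, since otherwise we could choose $p_i\notin E_{p\rest i}$ for each $i$ in turn. Hence CH holds.

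Suppose there is no chain of length $n$. Then each $p$ has an $i$ with $x_i,y_i\in L[p\rest i]$. Assign the value $(i,0,m)$ to $p$ if $x_i,y_i\in L[p\rest i]$ and, in the canonical well-ordering of this model, $y_i$ is the $m$-th term of the least enumeration of the reals up to and including $x_i$. Assign $(i,1,m)$ symmetrically. This is a $\Sigma^1_2$ relation that assigns at least one value to each $p$. Any $\Sigma^1_2$ uniformization of it witnesses $S_n$.

Finally, suppose that $F$ is a $\Sigma^1_2$ witness.

\aside{Claim.} If $z\notin L[w]$, then some point of $\R^2\cap L[w,z]$ lies outside $E_w$.

\medskip

If $\omega_1^{L[w]}$ is countable in $L[w,z]$, replace $z$ by a Cohen real over $L[w]$ that lies in $L[w,z]$. We may thus assume that $\R\cap L[w]$ is uncountable in $L[w,z]$. The graphs of $f_m$ and $g_m$ are $\Sigma^1_2(w)$, uniformly in $m$. By Shoenfield's theorem the partial sequence $\langle f_m(z):m\in\omega\rangle$ belongs to $L[w,z]$, so it omits some real $y\in L[w]$. Each $g_m(y)$ that is defined lies in $L[w]$, and hence differs from $z$. So $(z,y)\notin E_w$, proving the claim.

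Given a chain $z_0,\ldots,z_{n-1}$, the claim lets us choose in turn points $p_i\in L[z_0,\ldots,z_i]$ with $p_i\notin E_{p\rest i}$, which is impossible. So there is no chain of length $n$.

By Sacks' minimality theorem \cite{sacks}, every non-constructible real of $L[s]$ constructs $s$. Hence $L[s]$ has no chain of length $2$.
\end{proof}

\aside{Remark.} Theorem 1 fails for $\Pi^1_4$ sentences. Kanovei and Lyubetsky \cite{kl} define in $L$ a ccc finite support product adding reals $x_{\xi k}$, for $\xi<\omega_1$ and $k<\omega$. In the extension, the set of pairs $(\xi,x_{\xi k})$ is defined by a formula $R(\xi,x)$ that is $\Pi^1_2$ in the codes for $\xi$. Consider the submodel $L[\langle x_{\xi0}:\xi<\omega_1\rangle]$. By mutual genericity, $R$ defines the map $\xi\mapsto x_{\xi0}$ there. By the ccc, each real of the submodel is constructible from a countable initial segment of this sequence, and so no real constructs all reals. The submodel therefore satisfies the $\Pi^1_4$ sentence which says that
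\begin{itemize}
\item for each $\xi<\omega_1$ at most one $x$ satisfies $R(\xi,x)$, and
\item each real is constructible from a countable sequence $\langle x_\xi:\xi<\eta\rangle$ such that $R(\xi,x_\xi)$ holds for all $\xi<\eta$.
\end{itemize}
This sentence implies CH, since it allows at most $\aleph_1$ such sequences and each of them constructs at most $\aleph_1$ reals.

\end{document}
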